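\documentclass[12pt,leqno,twoside,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\Ore}[1]{{#1}[x;\si,\de]}
\newcommand{\udim}[2]{\mathrm{udim}_{#1}({#2})}
\newcommand{\Reg}{\mathcal{C}}

\begin{document}

\title{\normalsize\sc A Short Proof of the PI Criterion for Ore Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Leroy and Matczuk which
determines when $\Ore{R}$ is a PI ring, where $\si$ is an injective
endomorphism of a semiprime ring $R$ with the ACC on annihilators. The
proof combines Posner's theorem with a computation of the two top
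coefficients of central polynomials. It uses no normal form of the Ore
extension and is the same in all characteristics.
\end{abstract}

\section*{\sc\normalsize Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Leroy and Matczuk \cite[Theorem 3.7]{LM}. Let $R$ be a semiprime PI ring
with the ACC on annihilators, let $\si$ be an injective endomorphism of
$R$ and $\de$ a $\si$-derivation. The theorem says that three properties
coincide: $\Ore{R}$ is PI; the center of $R$ is finite, in the sense of
uniform dimension, over its subring of $(\si,\de)$-constants; and
$\Ore{R}$ has a nonconstant central polynomial with regular leading
coefficient. When they hold, the quotient ring $Q$ of $R$ is obtained by
inverting central constants.

Earlier criteria concerned automorphisms. Cauchon \cite{C} treated simple
coefficient rings. For $\de=0$, Damiano and Shapiro \cite{DS} treated
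noetherian rings, and Pascaud and Valette \cite{PV} semiprime ones. The
case of an automorphism of a prime ring was also studied by Chuang and Lee
\cite{CL}, and a short argument for $q$-skew derivations of prime rings,
$q\ne1$, is given in \cite{LM3}.

We know of no proof of the full theorem other than the one in \cite{LM}.
That proof passes to $\Ore{Q}$ by the Goldie theorem for Ore extensions
\cite{LM1} and decomposes this ring by results of Cauchon and Robson
\cite{CR}. It then brings each summand to a normal form, using the
Skolem--Noether theorem and the theory of quasi algebraic derivations
\cite{LM2}. The argument branches according to whether the coefficient
ring is simple, whether $\si$ moves its center, and whether the
characteristic is zero.

We need none of these results and none of these cases. After splitting off
idempotents, the central constants of $Q$ form a field $K$ and $\Ore{R}$ is
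prime. If it is PI then, by Posner's theorem, there is an $N$ such that any
$N+1$ of its elements are dependent over its center. A relation between
$1,x,\dots,x^N$ exhibits a nonconstant central polynomial. A relation
between elements of $R$ becomes a relation over $K$ on taking leading
coefficients, and so $\dim_KQ\le N$. The point which makes this work is
that central polynomials of equal degree have leading coefficients
proportional over $K$ (Lemma \ref{key}).

Comparing leading coefficients in this way is an old method for
centralizers of differential operators (cf.\ Amitsur \cite{A}, and
\cite{Ri} for Ore extensions). For simple $Q$, Lemma \ref{key} can also be
read off from the known description of the center of $\Ore{Q}$ (cf.\
\cite{C}, \cite{LM2}). Our contribution is its direct proof and its use in
place of the structure theory. From \cite{LM} we keep the easy
implications (Lemma \ref{easy}), the relations satisfied by the leading
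coefficient of a central polynomial, and the idea of taking powers of
norms as denominators. The exponent in Lemma \ref{norm}, however, is simply
the degree of a central polynomial.

Section 1 states the three textbook facts which we use and proves some
elementary lemmas. Section 2 contains the argument outlined above. In
Section 3 we descend from $Q$ to $R$ and obtain the theorem (Theorem
\ref{main}). Section 4, which is not needed for the proof, recovers the
criteria of \cite{LM} for $\de=0$ and for prime $R$.

\section{\sc\normalsize Preliminaries}

Rings and their endomorphisms are unital. We write $Z(B)$ for the center of
a ring $B$ and $\udim{B}{M}$ for the uniform dimension of a $B$-module $M$.
A $\si$-derivation satisfies $\de(ab)=\si(a)\de(b)+\de(a)b$. Polynomials
have their coefficients on the left, and $xa=\si(a)x+\de(a)$.

From PI theory we need only the following (cf.\ \cite[Chapter 1]{R},
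\cite[Chapter 13]{MR}).

\begin{prop}\label{classical}
\begin{enumerate}
\item Let $R$ be a semiprime {\rm PI} ring with the {\rm ACC} on
annihilators and $\Reg$ the set of its central regular elements. Then
$R\Reg^{-1}$ is the classical quotient ring of $R$. It is semisimple and is
a finitely generated module over its center.
\item {\rm (Posner's theorem)} The central localization of a prime {\rm PI}
ring $B$ has finite dimension $N$ over the field of fractions of $Z(B)$.
Thus any $N+1$ elements of $B$ are linearly dependent over $Z(B)$.
\item A ring which is a finitely generated left or right module over a
commutative subring is {\rm PI}.
\end{enumerate}
\end{prop}

From now on $R$ and $\Reg$ are as in (1), $Q=R\Reg^{-1}$, $\si$ is an
injective endomorphism of $R$, and $\de$ is a $\si$-derivation of $R$. The
next lemma, due to Jategaonkar \cite{J}, is needed even to state the
theorem. We include a proof for completeness.

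\begin{lemma}\label{extension}
The maps $\si$ and $\de$ extend uniquely to an injective endomorphism and a
$\si$-derivation of $Q$.
\end{lemma}
\begin{proof}
Choose $V=\si(c)Q$ minimal among the right ideals of this form with
$c\in\Reg$. As $\si(c)$ commutes with $\si(R)$, left multiplication by
$\si(r)$ defines a homomorphism $R\to\mathrm{End}(V_Q)$. It is injective,
since $\si(r)\si(c)=0$ forces $r=0$. For $d\in\Reg$, minimality gives
$\si(d)V=V$, so $\si(d)$ acts bijectively on the finite length module $V$.
Hence $Q$ embeds in $\mathrm{End}(V_Q)$. If $Q_Q$ has length $\ell$, then
$Q$ has $\ell$ nonzero orthogonal idempotents, so $V$ has length at least
$\ell$. Thus $V=Q$ and all $\si(d)$, $d\in\Reg$, are units. Therefore the
homomorphism
$r\mapsto\left(\begin{smallmatrix}\si(r)&\de(r)\\0&r\end{smallmatrix}\right)$
into the upper triangular matrices over $Q$ extends uniquely from $R$ to
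$Q$. The extended $\si$ is clearly injective.
\end{proof}

For a subring $B$ of $Q$, put
$B^{\si,\de}=\{b\in B\mid\si(b)=b,\ \de(b)=0\}$. These are the elements of
$B$ which commute with $x$. We fix the notation
\[
\begin{array}{lll}
T=\Ore{R},\quad & Z=Z(R),\quad & A=Z^{\si,\de},\\[2pt]
S=\Ore{Q}, & L=Z(Q), & K=L^{\si,\de}.
\end{array}
\]
An element of $S$ commuting with $R$ commutes with $Q$. Hence
$Z(T)\subseteq Z(S)$, $Z=R\cap L$ and $A=R\cap K$. Note also that
$K=Q\cap Z(S)$.

Let $p=ax^m+(\text{lower terms})\in S$, where $a=0$ is allowed. Then
\begin{gather}
xp-px=(\si(a)-a)x^{m+1}+(\text{lower terms}),\label{withx}\\
ra=a\si^m(r)\ \text{ for all } r\in Q,\ \text{ if $p$ commutes with $Q$.}
\label{withQ}
\end{gather}

An ideal $I$ is called \emph{$\si$-stable} if $\si(I)\subseteq I$. Recall
that every ideal of $Q$ is generated by a central idempotent.

\begin{lemma}\label{fixed}
\begin{enumerate}
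\item If $e\in L$ is an idempotent and $eQ$ is $\si$-stable, then $e\in K$.
\item If $v\in Q$ and $vr=\si(r)v$ for all $r\in Q$, then $\si(v)=v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). As $\si(e)\in eQ$, the right ideals $\si^k(e)Q$ decrease, so
$\si^k(e)Q=\si^{k+1}(e)Q$ for some $k$. Commuting idempotents which
generate the same right ideal are equal. Since $\si$ is injective,
$\si(e)=e$. Now $\de(e)=\de(e^2)=2e\de(e)$, and $1-2e$ is a unit, so
$\de(e)=0$.

(2). Since $vQ\subseteq Qv$, we have $Qv=Qe$ for a central idempotent $e$.
Then $v$ is a unit of the artinian ring $Qe$, so $tv=0$ implies $te=0$, for
$t\in Q$. From $\si(1-e)v=v(1-e)=0$ we see that $(1-e)Q$ is $\si$-stable,
and (1) gives $\si(e)=e$. Taking $r=v$ we get $(\si(v)-v)v=0$. Hence
$\si(v)=\si(ve)=\si(v)e=ve=v$.
\end{proof}

\begin{lemma}\label{easy}
The rings $S$ and $T$ are {\rm PI} in each of the following cases:
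\begin{enumerate}
\item $L$ is a finitely generated $K$-module;
\item some $f\in S$ of degree $n\ge1$ with invertible leading coefficient
commutes with $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), a finite set of generators of $Q$ over $K$ generates $S$ as a
right module over the commutative ring $K[x]$. In case (2), $f^jx^i$ has
degree $nj+i$ and an invertible leading coefficient, so
$S=\sum_{i<n}Q[f]x^i$. Thus $S$ is a finitely generated left module over
the commutative ring $L[f]$. Proposition \ref{classical}(3) applies in both
cases.
\end{proof}

\section{\sc\normalsize $\si$-Prime Coefficient Ring}

In this section we assume that $R$ is \emph{$\si$-prime}, by which we mean
that $Q$ has no $\si$-stable ideals other than $0$ and $Q$.

\begin{lemma}\label{prime}
\begin{enumerate}
\item The leading coefficient of any nonzero element of $Z(S)$ is a unit of
$Q$. In particular, $K$ is a field.
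\item $T$ is a prime ring.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). By \eqref{withx} and \eqref{withQ}, the leading coefficient $a$
satisfies $\si(a)=a$ and $Qa\subseteq aQ$. So $aQ$ is a nonzero
$\si$-stable ideal, and $aQ=Q$. This applies to the nonzero elements of
$K=Q\cap Z(S)$, whose inverses are again central.

(2). Suppose that $pTq=0$, where $p$ and $q$ have nonzero leading terms
$ax^n$ and $bx^m$. The top coefficient of $prx^kq$ gives
$a\si^n(r\si^k(b))=0$ for all $r\in R$ and $k\ge0$. Hence $a\si^n(I)=0$,
where $I=\sum_kR\si^k(b)R$. The ideal $I\Reg^{-1}$ of $Q$ is nonzero and
$\si$-stable, so it contains $1$. Thus $I$ contains some $c\in\Reg$. As
$\si^n(c)$ is a unit of $Q$, we get $a=0$, a contradiction.
\end{proof}

The next lemma is the key step of the proof.

\begin{lemma}\label{key}
Let $g,h\in Z(S)$ be nonzero polynomials of the same degree $m$, with
leading coefficients $a$ and $b$. Then $ab^{-1}\in K$.
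\end{lemma}
\begin{proof}
The case $m=0$ is clear, so let $m\ge1$. By \eqref{withx} and
\eqref{withQ}, the units $a$ and $b$ are fixed by $\si$, and
$a^{-1}ra=\si^m(r)=b^{-1}rb$ for $r\in Q$. Hence $z=ab^{-1}$ lies in $L$
and $\si(z)=z$. We must show that $\de(z)=0$.

The polynomial $p=g-zh$ commutes with $Q$ and has degree less than $m$.
Write its coefficient of $x^{m-1}$ as $vb$, with $v\in Q$. Applying
\eqref{withQ} to $p$ and the element $\si(r)$, we get
\[
\si(r)vb=vb\,\si^m(r)=vrb\qquad(r\in Q).
\]
So $\si(v)=v$ by Lemma \ref{fixed}(2). By \eqref{withx}, the coefficient of
$x^m$ in $xp-px$ is therefore $\si(vb)-vb=0$. On the other hand,
$xp-px=-(xz-zx)h=-\de(z)h$. Thus $\de(z)b=0$, and $\de(z)=0$.
\end{proof}

\begin{prop}\label{core}
If $T$ is {\rm PI}, then $Z(S)$ contains a nonconstant polynomial with
invertible leading coefficient, and $\dim_KQ<\infty$.
\end{prop}
\begin{proof}
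By Lemma \ref{prime}(2) and Posner's theorem, there is an $N$ such that any
$N+1$ elements of $T$ are linearly dependent over $Z(T)\subseteq Z(S)$.

The elements $1,x,\dots,x^N$ are left independent over $R$. Hence
$Z(T)\not\subseteq R$, and Lemma \ref{prime}(1) gives the first assertion.

Now let $r_0,\dots,r_N\in R$ and take a relation $\sum r_ig_i=0$, with
$g_i\in Z(T)$ not all zero. Let $bx^m$ be the leading term of a $g_i$ of
largest degree. By Lemma \ref{key}, the coefficient of $x^m$ in each $g_i$
has the form $k_ib$, where the $k_i\in K$ are not all zero. The coefficient
of $x^m$ in our relation is $(\sum k_ir_i)b$, so $\sum k_ir_i=0$. Since
finitely many elements of $Q$ have a common denominator in $\Reg$, it
follows that $\dim_KQ\le N$.
\end{proof}

\section{\sc\normalsize Semiprime Coefficient Ring}

We return to a general $R$. The ring $K\subseteq L$ has only finitely many
idempotents. Let $e_1,\dots,e_t$ be the primitive ones. They are central in
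$S$ and their sum is $1$. So $\si$ and $\de$ restrict to each $Re_j$ and
$Qe_j$, and
\[
S=\bigoplus_{j=1}^t\Ore{(Qe_j)}.
\]
The semisimple ring $Qe_j$ is a central localization of the PI ring $Re_j$.
Hence $Re_j$ satisfies our standing hypotheses and has quotient ring
$Qe_j$. It is $\si$-prime by Lemma \ref{fixed}(1). In particular, by Lemma
\ref{prime}(1), $K=\bigoplus_jKe_j$ is a finite product of fields.

Let $\Sigma=A\cap\Reg$. The following lemma provides constant denominators.

\begin{lemma}\label{norm}
Suppose that $Z(S)$ contains a polynomial $f$ of degree $n\ge1$ with
invertible leading coefficient $a$. Then:
\begin{enumerate}
\item $\si^n$ is an inner automorphism of $Q$, and $\si(Z)\subseteq Z$;
\item $\bigl(z\si(z)\cdots\si^{n-1}(z)\bigr)^n\in A$ for every $z\in Z$;
\item $Q=R\Sigma^{-1}$ and $K=A\Sigma^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). By \eqref{withQ}, $\si^n(r)=a^{-1}ra$. So $\si$ is an automorphism of
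$Q$, and it maps $Z=R\cap L$ into itself.

(2). By (1), the element $w=z\si(z)\cdots\si^{n-1}(z)$ lies in $Z$ and is
fixed by $\si$. Put $u=\de(w)$. Expanding $\de(wr)=\de(rw)$ gives
$ur=\si(r)u$ for $r\in Q$, so $\si(u)=u$ by Lemma \ref{fixed}(2). Induction
on $k\ge1$ now yields
\[
x^kw=wx^k+ku\,x^{k-1}+(\text{lower terms}).
\]
The coefficient of $x^{n-1}$ in $fw-wf=0$ is therefore $nau$. Hence $nu=0$
and $\de(w^n)=nw^{n-1}u=0$.

(3). If $z\in\Reg$, then $w^n\in\Sigma$ is a multiple of $z$ in $Z$. This
gives $Q=R\Sigma^{-1}$. If $k=rs^{-1}\in K$, with $r\in R$ and
$s\in\Sigma$, then $r=ks\in R\cap K=A$.
\end{proof}

We can now prove \cite[Theorem 3.7]{LM}. Condition (4) below is not listed
there and comes at no extra cost.

\begin{theorem}\label{main}
Let $R$ be a semiprime {\rm PI} ring with the {\rm ACC} on annihilators,
with center $Z$ and classical quotient ring $Q$. For an injective
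endomorphism $\si$ and a $\si$-derivation $\de$ of $R$, the following are
equivalent:
\begin{enumerate}
\item $\Ore{R}$ satisfies a polynomial identity.
\item $\udim{Z^{\si,\de}}{Z}=\udim{Z(Q)^{\si,\de}}{Z(Q)}<\infty$.
\item $\Ore{R}$ has a nonconstant central polynomial whose leading
coefficient is regular in $R$.
\item At least one of the two dimensions in {\rm (2)} is finite.
\end{enumerate}
Under these conditions the regular elements of the ring $Z^{\si,\de}$ are
regular in $R$, and inverting them gives $Q=R(Z^{\si,\de})^{-1}$ and
$Z(Q)^{\si,\de}=Z^{\si,\de}(Z^{\si,\de})^{-1}$.
\end{theorem}
\begin{proof}
Suppose that finitely many nonzero $l_i\in L$ give a direct sum
$\sum Kl_i$. Choose $c\in\Reg$ with all $cl_i\in Z$. Then $\sum Acl_i$ is
also direct. So we always have
\begin{equation}\label{ineq}
\udim{K}{L}\le\udim{A}{Z}.
\end{equation}

The implication $(2)\Rightarrow(4)$ is trivial.

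$(4)\Rightarrow(1)$. By \eqref{ineq}, $\udim{K}{L}<\infty$. As $K$ is
semisimple, $L$ is finitely generated over $K$, and Lemma \ref{easy}(1)
applies.

$(3)\Rightarrow(1)$. This is Lemma \ref{easy}(2), because
$Z(T)\subseteq Z(S)$ and regular elements of $R$ are units of $Q$.

$(1)\Rightarrow(3)$. Each $\Ore{(Re_j)}$ is a homomorphic image of $T$, so
it is PI. By Proposition \ref{core}, each $\Ore{(Qe_j)}$ has a nonconstant
central polynomial $f_j$ with leading coefficient invertible in $Qe_j$.
Replacing the $f_j$ by suitable powers, we may assume that they have the
same degree. Then $f=\sum f_j$ satisfies the hypothesis of Lemma
\ref{norm}, and so
\begin{equation}\label{loc}
Q=R\Sigma^{-1},\qquad K=A\Sigma^{-1}.
\end{equation}
Choose $s\in\Sigma$ with $sf\in T$. The polynomial $sf$ is as required.

$(1)\Rightarrow(2)$. Proposition \ref{core} also shows that each $Qe_j$ is
finite dimensional over $Ke_j$, so $\udim{K}{L}<\infty$. By \eqref{loc}, if
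$z_i\in Z$ and $\sum Az_i$ is direct, then so is $\sum Kz_i$. Hence
equality holds in \eqref{ineq}.

Finally, assume (1). By \eqref{loc}, a regular element of $A$ is regular in
$K$. Since $K$ is a product of fields, this element is a unit of $K$, and so
it is regular in $R$. Thus $\Sigma$ is the set of all regular elements of
$A$, and \eqref{loc} gives the remaining assertions.
\end{proof}

\section{\sc\normalsize Special Cases}

We keep the standing hypotheses. The first corollary is the part of
\cite[Proposition 3.2]{LM} from which the criterion for noetherian
coefficient rings is deduced in \cite[Section 4]{LM}. We do not repeat that
deduction.

\begin{corollary}
$R[x;\si]$ is {\rm PI} if and only if $\si$ restricts to an automorphism of
$Z$ of finite order.
\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{main} and Lemma \ref{norm}(1).
Conversely, let $\si^n$ be the identity on $Z$, hence on $L$. Then $\si^n$
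is an injective endomorphism of the finite length $L$-module $Q$, so it is
onto. Hence $Q[x;\si]=\sum_{j\ge0}\sum_{i<n}x^{nj}Qx^i$ is a finitely
generated left module over the commutative ring $L[x^n]$.
\end{proof}

For prime $R$, Theorem \ref{main} gives \cite[Theorem 2.12]{LM} at once.
Since a prime ring is $\si$-prime, Lemma \ref{prime}(1) and the next
corollary give \cite[Theorem 2.7]{LM}. A polynomial $p\in S$ is
\emph{semi-invariant} if $pQ\subseteq Qp$. For $p$ monic of degree $n$,
this means that $pr=\si^n(r)p$ for all $r\in Q$. The map $\de$ is
\emph{quasi algebraic} on $Q$ if there are $n\ge1$ and
$b,a_1,\dots,a_n\in Q$, with $a_n\ne0$, such that
\begin{equation}\label{qa}
\sum_{i=1}^na_i\de^i(r)=br-\si^n(r)b\qquad(r\in Q).
\end{equation}
The passage between these two notions is standard (cf.\ \cite{LM2}), and we
recall it in the proof.

\begin{corollary}
For prime $R$, the following are equivalent:
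\begin{enumerate}
\item $T$ is {\rm PI}.
\item $Z(T)$ contains a nonconstant polynomial.
\item $Z(S)$ contains a nonconstant polynomial.
\item A positive power of $\si$ is an inner automorphism of $Q$, and $S$
has a monic nonconstant semi-invariant polynomial.
\item $S$ is {\rm PI}.
\item A positive power of $\si$ is an inner automorphism of $Q$, and $\de$
is quasi algebraic on $Q$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{main} gives $(1)\Rightarrow(2)$, while $(2)\Rightarrow(3)$ and
$(5)\Rightarrow(1)$ are clear.

$(3)\Rightarrow(4)$. If $f\in Z(S)$ has leading term $ax^n$ with $n\ge1$,
then $a$ is a unit, $\si^n(r)=a^{-1}ra$, and $a^{-1}f$ is monic and
semi-invariant.

$(4)\Rightarrow(5)$. Let $p$ be monic and semi-invariant of degree $n\ge1$.
Choose $k\ge1$ and a unit $c$ with $\si^{nk}(r)=c^{-1}rc$ for all $r\in Q$.
Then $cp^k$ commutes with $Q$, and Lemma \ref{easy}(2) applies.

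$(4)\Leftrightarrow(6)$. Regard $Q\simeq S/Sx$ as a left $S$-module, on
which $x$ acts as $\de$. If $p=\sum_{i=0}^na_ix^i$ is monic and
semi-invariant, then applying $pr=\si^n(r)p$ to $1\in Q$ gives \eqref{qa}
with $b=-a_0$.

Conversely, assume \eqref{qa} and put $p=\sum_{i=1}^na_ix^i-b$. Then $p$
acts on $Q$ as $r\mapsto-\si^n(r)b$, so every $pr-\si^n(r)p$ lies in the
annihilator $I$ of this module. If $I=0$, then $a_n$ commutes with
$\si^n(Q)=Q$, and $a_n^{-1}p$ is monic and semi-invariant. If $I\ne0$, let
$m$ be the least degree of a nonzero element of $I$. Then $m\ge1$, as
$I\cap Q=0$. Since $Q$ is simple and $\si$ is onto, $I$ contains a monic
$q$ of degree $m$. Each $qr-\si^m(r)q\in I$ has smaller degree and so
vanishes. Thus $q$ is semi-invariant.
\end{proof}

\end{document}
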